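\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\Z{{\mathbb Z}}

\begin{document}
\title{A short proof that the $f$-invariant is a measure-conjugacy invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bowen's theorem that the $f$-invariant of a free group action does not depend on the generating partition used to compute it. The proof rests on one elementary estimate for Shannon entropy and covers countable partitions of finite entropy. We then recover the classification of finite-entropy Bernoulli shifts over a finitely generated free group.
\end{abstract}

\section{Introduction}

To tell two dynamical systems apart, one often computes a number from a generating partition and then shows that the choice of partition does not matter. This paper is about the second step, for actions of free groups. We begin with the terminology.

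A {\bf system} $(G,X,\mu)$ consists of a countable group $G$ acting on a probability space $(X,\mu)$ by measure-preserving transformations. Two systems over $G$ are {\bf measurably conjugate} if, after discarding invariant null sets, there is a $G$-equivariant isomorphism between their measure spaces.

The basic examples are built from a standard probability space $(K,\kappa)$. The {\bf Bernoulli shift} $(G,K^G,\kappa^G)$ is the action $(gx)(h)=x(g^{-1}h)$ on the product space. Its {\bf base entropy} $H(\kappa)$ is $-\sum_k \kappa(\{k\})\log\kappa(\{k\})$ when $\kappa$ is purely atomic, and is $+\infty$ otherwise.

For $G=\Z$, base entropy is a conjugacy invariant by work of Kolmogorov [Ko58], and a complete one by work of Ornstein [Or70]. Stepin [St75] carried Ornstein's theorem over to groups containing $\Z$. Ornstein and Weiss [OW87] developed the theory for amenable groups, and asked whether Bernoulli shifts over a nonamenable group can be distinguished at all. Bowen [Bo10a] showed that they can:

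\begin{thm}[Bowen]\label{thm:free}
Let $G$ be a free group of finite rank $r\ge 1$, and let $(K,\kappa)$ and $(L,\lambda)$ be standard probability spaces of finite entropy. The shifts $(G,K^G,\kappa^G)$ and $(G,L^G,\lambda^G)$ are measurably conjugate exactly when $H(\kappa)=H(\lambda)$.
\end{thm}

His invariant is defined as follows. Let $s_1,\ldots,s_r$ freely generate $G$, put $S=\{s_1^{\pm1},\ldots,s_r^{\pm1}\}$, and let $B(e,n)$ be the set of elements of word length at most $n$. Given a system $(G,X,\mu)$ and a countable partition $\alpha$ of $X$ with finite Shannon entropy $H(\alpha)$, set
\begin{align*}
F(\alpha)&:=\sum_{i=1}^r H(\alpha\vee s_i\alpha)-(2r-1)H(\alpha),\\
\alpha^n&:=\bigvee_{g\in B(e,n)}g\alpha,\\
f(\alpha)&:=\inf_{n\ge 0}F(\alpha^n)\in[-\infty,\infty).
\end{align*}
Call $\alpha$ {\bf generating} if its translates generate all measurable sets modulo null sets. The result to be reproved is:

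\begin{thm}[Bowen]\label{thm:main}
Any two generating partitions $\alpha,\beta$ of finite entropy satisfy $f(\alpha)=f(\beta)$. Their common value $f(G,X,\mu)$ is therefore an invariant of measure conjugacy.
\end{thm}

For finite partitions this is the main theorem of [Bo10a]. The extension to finite entropy is in [Bo10b]. The proof in those papers, also sketched in the survey [Bo20, \S 2.5], has four parts:
\begin{enumerate}
\item every generating partition can be approximated by partitions combinatorially equivalent to a given one;
\item combinatorially equivalent partitions have a common splitting;
\item $F$ does not increase under splitting;
\item $f$ is upper semi-continuous in the Rokhlin metric.
\end{enumerate}
A different description of $f$, by counting models over random permutations, is given in [Bo10c].

Here parts 1, 2 and 4 are not needed, and the calculation in part 3 is replaced by a one-line estimate. The point is to write $F$ as a single conditional entropy minus a sum of mutual informations. The mutual informations can only grow when a partition is refined, so just one term has to be examined. This leads directly to the inequality
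\begin{equation}\label{eqn:key}
F(\alpha^m)\le F(\beta)+H(\alpha|\beta)+(2r-1)H(\beta|\alpha^m)
\end{equation}
for arbitrary $\alpha$, $\beta$ and $m$. Theorem \ref{thm:main} follows from it in the way that the Kolmogorov--Sinai theorem follows from the classical bound $h(T,\alpha)\le h(T,\beta)+H(\alpha|\beta)$.

Several ingredients are borrowed. The idea of adjoining translates one at a time is Bowen's, and lemma \ref{lem:adjoin} below is a quantitative form of his splitting inequality [Bo10a, \S 5]. The closest later work is that of Shriver. He obtains the intermediate bound (\ref{eqn:grow}) for finite partitions [Sh20, proposition 3.4] from Bowen's splitting inequality and a separate subadditivity argument. He takes theorem \ref{thm:main} as known and goes on to prove a chain rule for the relative $f$-invariant [Sh20, corollary 3.5]. Invariance could be recovered from that chain rule, but the route passes through a relative invariant and a second monotonicity lemma, neither of which appears here. The contribution of this paper is the proof of lemma \ref{lem:adjoin} and the direct passage from it to invariance. There is also a textbook treatment of the $f$-invariant [KL16, chapter 11], which I have not been able to compare with this one.

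The paper is arranged as follows. In \S\ref{sec:standard} we list the facts about Shannon entropy that are used. In \S\ref{sec:adjoin} we prove (\ref{eqn:key}). In \S\ref{sec:f} we deduce theorem \ref{thm:main}, evaluate $f$ on Bernoulli shifts and obtain theorem \ref{thm:free}. Ornstein's theorem is quoted only for the existence of conjugacies in theorem \ref{thm:free}.

\section{Standard Definitions and Facts}\label{sec:standard}

Fix a system $(G,X,\mu)$, with $G$ free on $s_1,\ldots,s_r$. From now on, {\bf partition} means a finite or countable measurable partition $\alpha$ of $X$ whose entropy
$$H(\alpha)=\sum_{A\in\alpha}\eta(\mu(A)),\qquad \eta(u)=-u\log u,\quad \eta(0)=0,$$
is finite. We write $\alpha\vee\beta$ for the common refinement, and $\alpha\le\beta$ if $\beta$ refines $\alpha$ modulo null sets. Joins and translates of partitions again have finite entropy.

\begin{defn}
The {\bf conditional entropy} and the {\bf mutual information} of two partitions are
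\begin{align*}
H(\alpha|\beta)&:=H(\alpha\vee\beta)-H(\beta),\\
I(\alpha;\beta)&:=H(\alpha)+H(\beta)-H(\alpha\vee\beta)=H(\alpha)-H(\alpha|\beta).
\end{align*}
\end{defn}

Both are unchanged when one element of $G$ is applied to $\alpha$ and $\beta$ together. The quantity $H(\alpha|\beta)$ is nonnegative, vanishes if $\alpha\le\beta$, and does not increase when $\beta$ is refined (see [Gl03, chapter 14]). Since $I$ is symmetric, it follows that $I(\alpha;\beta)$ does not decrease when either argument is refined. We need one more familiar fact.

\begin{lem}\label{lem:martingale}
If $\alpha$ is generating and $\beta$ is any partition, then $H(\beta|\alpha^m)\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
We have $H(\beta|\alpha^m)=\sum_{A\in\beta}\int\eta\big(\mu(A|\alpha^m)\big)\,d\mu$. By martingale convergence, $\mu(A|\alpha^m)\to 1_A$ almost everywhere, so each term tends to $0$. By Jensen's inequality each term is at most $\eta(\mu(A))$, and these bounds are summable.
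\end{proof}

\section{Adjoining Partitions}\label{sec:adjoin}

Substituting $H(\gamma\vee s_i\gamma)=2H(\gamma)-I(\gamma;s_i\gamma)$ in the definition of $F$ gives
\begin{equation}\label{eqn:mutual}
F(\gamma)=H(\gamma)-\sum_{i=1}^r I(\gamma;s_i\gamma).
\end{equation}

\begin{lem}\label{lem:adjoin}
For all partitions $\gamma,\delta$ and every $t\in S$,
$$F(\gamma\vee\delta)\le F(\gamma)+H(\delta|\gamma\vee t\gamma).$$
\end{lem}

\begin{proof}
Say $t=s_j^{\pm1}$. By invariance and symmetry $I(\gamma;s_j\gamma)=I(\gamma;t\gamma)$, so (\ref{eqn:mutual}) reads
$$F(\gamma)=H(\gamma|t\gamma)-\sum_{i\ne j}I(\gamma;s_i\gamma).$$
Replace $\gamma$ by $\gamma\vee\delta$. No mutual information decreases, and the first term becomes
$$H(\gamma\vee\delta\,|\,t\gamma\vee t\delta)\le H(\gamma\vee\delta\,|\,t\gamma)=H(\gamma|t\gamma)+H(\delta|\gamma\vee t\gamma).\qedhere$$
\end{proof}

\begin{prop}\label{prop:key}
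Inequality (\ref{eqn:key}) holds for all partitions $\alpha,\beta$ and all $m\ge0$.
\end{prop}

\begin{proof}
Start from $\beta$ and adjoin the translates $g\alpha$, $g\in B(e,m)$, one at a time in order of word length. By lemma \ref{lem:adjoin}, the first step ($g=e$) raises $F$ by at most $H(\alpha|\beta)$. At any later step, $g=th$ with $t\in S$ and $h$ shorter than $g$. The current partition $\gamma$ already refines $h\alpha$, so $g\alpha\le t\gamma$, and by the same lemma this step does not raise $F$. Hence
\begin{equation}\label{eqn:grow}
F(\beta\vee\alpha^m)\le F(\beta)+H(\alpha|\beta).
\end{equation}
Now pass from $\beta\vee\alpha^m$ to the coarser partition $\alpha^m$. In the definition of $F$, no term $H(\,\cdot\vee s_i\,\cdot\,)$ increases, while $H$ drops by $H(\beta|\alpha^m)$. Hence
$$F(\alpha^m)\le F(\beta\vee\alpha^m)+(2r-1)H(\beta|\alpha^m).$$
Together with (\ref{eqn:grow}), this is (\ref{eqn:key}).
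\end{proof}

\section{The $f$-invariant}\label{sec:f}

\begin{proof}[Proof of theorem \ref{thm:main}]
Taking both partitions in (\ref{eqn:key}) to be $\beta^n$, with $m=1$, gives $F(\beta^{n+1})\le F(\beta^n)$. So $F(\beta^n)$ decreases to $f(\beta)$. Next, (\ref{eqn:key}) for the pair $\alpha,\beta^n$ gives
$$f(\alpha)\le F(\alpha^m)\le F(\beta^n)+H(\alpha|\beta^n)+(2r-1)H(\beta^n|\alpha^m).$$
Let $m\to\infty$ and then $n\to\infty$. Since $\alpha$ and $\beta$ are generating, lemma \ref{lem:martingale} removes first the last term and then the middle one. Thus $f(\alpha)\le f(\beta)$, and equality follows by symmetry.

Finally, a measure conjugacy takes a generating partition to a generating partition and preserves every entropy occurring in the definition of $f$.
\end{proof}

It remains to treat Bernoulli shifts. If $H(\kappa)<\infty$ then $\kappa$ is carried by a countable set, so we may assume that $K$ is countable.

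\begin{thm}[Bowen]\label{thm:bernoulli}
If $H(\kappa)<\infty$ then $f(G,K^G,\kappa^G)=H(\kappa)$.
\end{thm}

\begin{proof}
Let $\alpha$ partition $K^G$ according to the value of $x(e)$. It is generating, its translates are independent, and $H(\alpha)=H(\kappa)$. With $B=B(e,n)$, independence gives
$$H(\alpha^n)=|B|\,H(\kappa),\qquad I(\alpha^n;s_i\alpha^n)=|B\cap s_iB|\,H(\kappa).$$
The sum $\sum_i|B\cap s_iB|$ counts the edges $\{g,s_ig\}$ of the Cayley graph that lie in $B$. These edges form a tree on $B$, so there are $|B|-1$ of them. By (\ref{eqn:mutual}), $F(\alpha^n)=H(\kappa)$ for every $n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:free}]
If the two shifts are conjugate, then $H(\kappa)=H(\lambda)$ by theorems \ref{thm:main} and \ref{thm:bernoulli}.

Conversely, suppose that $H(\kappa)=H(\lambda)$. Ornstein's theorem ([Or70]; see [Or74] for general base spaces) states that Bernoulli shifts over $\Z$ with equal base entropy are measurably conjugate. Let $\phi:K^\Z\to L^\Z$ be such a conjugacy. We extend it to $G$ by Stepin's argument [St75]. For $x\in K^G$ and $g\in G$, define $x_g\in K^\Z$ by $x_g(n)=x(gs_1^n)$. For almost every $x$, all the $x_g$ lie in the domain of $\phi$, and we put
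$$\Phi(x)(g):=\phi(x_g)(0).$$
The map $\Phi$ is equivariant because $(hx)_g=x_{h^{-1}g}$. Since $\phi$ commutes with the shift, $\Phi(x)(gs_1^n)=\phi(x_g)(n)$. So $\Phi$ acts as a copy of $\phi$ on each left coset of $\langle s_1\rangle$. It is therefore a countable product of measure space isomorphisms, and is itself an isomorphism from $(K^G,\kappa^G)$ to $(L^G,\lambda^G)$.
\end{proof}

\end{document}
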